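\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fractal restriction on Lipschitz surfaces]{Sharp fractal restriction estimates for eigenfunctions on Lipschitz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal growth exponent for the $L^p(d\mu)$ norms of spectral clusters on a compact surface with a Lipschitz metric, where $\mu$ is an $\alpha$-dimensional measure, for every $0<\alpha\le2$ and every $p\ge2$. The critical Lebesgue exponent is $2\alpha+4$ for $\alpha\ge1$, it is $4\alpha+2$ for $\frac14\le\alpha\le1$, and it equals $3$ for all $\alpha\le\frac14$. The last value comes from a large value estimate on sparse sets, and it is attained by a network of crossing waveguides that focuses a wave at every point of a lattice. The upper bounds also hold for Dirichlet and Neumann eigenfunctions on smooth surfaces with boundary, where they are sharp for all $p$ when $\alpha\ge1$.
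\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lipschitz metrics and fractal measures}
Let $M$ be a compact surface without boundary, with a smooth volume form. Let $g$ be a positive definite quadratic form on $T^*M$ and $\rho$ a positive function, both Lipschitz. We consider the eigenvalue problem
\[
\operatorname{div}(g\,d\phi)+\lambda^2\rho\,\phi=0,
\]
which includes the Laplace--Beltrami operator of a Lipschitz metric. Let $\Pi_\lambda$ be the orthogonal projection onto the eigenfunctions with frequency in $[\lambda,\lambda+1)$.

\begin{definition}
A Borel measure $\mu$ on $M$ is \emph{$\alpha$-dimensional} if $\mu(B(z,r))\le Cr^\alpha$ for all $z\in M$ and $r>0$.
\end{definition}

The problem is to find the rate of growth of $\|\Pi_\lambda\|_{L^2\to L^p(d\mu)}$. A wave focused at one point shows that no exponent below $\frac12-\frac\alpha p$ can hold for all such $\mu$. We call the value of $p$ beyond which this exponent is correct the \emph{critical exponent}.

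For smooth coefficients the answer is known. Sogge \cite{So} treated the volume measure, and Burq, G\'erard and Tzvetkov \cite{BGT} treated arc length on a curve. Eswarathasan and Pramanik \cite{EP} introduced the problem for general $\alpha$-dimensional measures. Gao, Miao and Xi \cite{GMX} completed the picture on smooth surfaces by a multiscale analysis in the angle. In the smooth case the critical exponent is $\max\{2,4\alpha\}$ for $\alpha\le1$ and $2\alpha+2$ for $\alpha\ge1$.

Sogge's bounds survive for $C^{1,1}$ coefficients \cite{Sm1}, but Smith and Sogge \cite{SS1} showed that they fail below that regularity. A Lipschitz metric can confine a wave to a strip of width $\lambda^{-2/3}$. For the volume measure, Smith \cite{Sm2} found the sharp Lipschitz bounds when $2\le p\le6$ and $p=\infty$. Koch, Smith and Tataru \cite{KST} found them for all $p$, up to logarithms, with critical exponent $8$. Blair \cite{Bl} studied restrictions to smooth submanifolds for Lipschitz and $C^{1,s}$ metrics. We know of no earlier sharp estimate for fractal measures at this regularity.

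Set
\[
p_\alpha=\begin{cases}3,&0<\alpha\le\frac14,\\ 4\alpha+2,&\frac14\le\alpha\le1,\\ 2\alpha+4,&1\le\alpha\le2,\end{cases}
\qquad
\delta(\alpha,p)=\begin{cases}\frac12-\frac\alpha p,&p\ge p_\alpha,\\[2pt] \frac12-\frac{\alpha}{p_\alpha},&p\le p_\alpha,\ \alpha\le1,\\[2pt] \frac13-\frac{2(\alpha-1)}{3p},&p\le p_\alpha,\ \alpha\ge1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $0<\alpha\le2$, let $\mu$ be $\alpha$-dimensional, and let $2\le p\le\infty$. Then for $\lambda\ge2$,
\begin{equation}\label{eq:main}
\|\Pi_\lambda f\|_{L^p(d\mu)}\le C\lambda^{\delta(\alpha,p)}(\log\lambda)^2\|f\|_{L^2(M)}.
\end{equation}
The logarithm can be omitted if $\alpha>\frac12$ and $p\ne p_\alpha$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $0<\alpha\le2$ there are a Lipschitz metric on the torus and an $\alpha$-dimensional measure $\mu$ such that
\[
\limsup_{\lambda\to\infty}\frac{\log\|\Pi_\lambda\|_{L^2\to L^p(d\mu)}}{\log\lambda}=\delta(\alpha,p)\qquad\text{for all }2\le p\le\infty .
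\]
\end{theorem}

At $\alpha=2$ we recover the exponents of \cite{KST}. For $\alpha<1$ the examples of \cite{SS1} are no longer extremal: they give $\lambda^{1/3}$, whereas $\delta(\alpha,p)>\frac13$. If $\frac14\le\alpha<1$, the worst wave refocuses periodically along a line. If $\alpha<\frac14$, it focuses from all directions at the points of a two-dimensional lattice. As a result the critical exponent never drops below $3$, however small $\alpha$ is. On a smooth surface it equals $2$ as soon as $\alpha\le\frac12$.

The proof of Theorem \ref{thm:main} uses no parametrix. We decompose $|\Pi_\lambda f|^2$ into products of waves at a given angle, as in \cite{TVV}. We control the local energies of each pair by an interaction Morawetz identity of the type used by Planchon and Vega \cite{PV}. This suffices for $\alpha>\frac12$. For smaller $\alpha$ we also need a bound for the coupling between two focal points, a variant of the bush overlap lemma in \cite[\S3]{KST}. We use it in a large value argument in the style of Hal\'asz and Montgomery \cite{Mo}, on boxes selected by a stopping time.

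\subsection{Surfaces with boundary}
Smith and Sogge \cite{SS2} proved the sharp $L^p(M)$ bounds on smooth surfaces with boundary. As they observed, reflecting across the boundary in normal coordinates turns Dirichlet and Neumann eigenfunctions into eigenfunctions on the double, with Lipschitz $g$ and $\rho$. Theorem \ref{thm:main} therefore gives the first assertion below.

\begin{corollary}\label{cor:bdry}
The conclusions of Theorem \ref{thm:main} hold for the Dirichlet and Neumann Laplacians on a smooth compact surface with boundary, including for measures that charge the boundary. On the disc the exponent is sharp if $\alpha\ge1$, and for every $\alpha$ if $p\ge p_\alpha$.
\end{corollary}

We do not claim sharpness for smooth boundaries when $\alpha<1$ and $p<p_\alpha$.

\subsection{Organization}
Section \ref{sec:pre} reduces Theorem \ref{thm:main} to two bilinear estimates, Propositions \ref{prop:A} and \ref{prop:B}. These are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:sharp} contains the examples.

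\subsection{Notation}
We put $h=\lambda^{-1}$ and $\Lambda=\log\lambda$, and we assume that $\lambda$ is large. A norm without subscript is an $L^2$ norm, and $O(\cdot)$ applied to an operator refers to its norm on $L^2$. We write $D=-i\partial$, $\langle s\rangle=(1+s^2)^{1/2}$ and $\omega(s)=\langle s\rangle^{-2}$. Symbols are quantized on the left. Implicit constants are independent of $\lambda$ and of all scales.

\section{Preliminaries}\label{sec:pre}

\subsection{Reduction to a first order equation}
This step is standard; compare \cite[\S2]{KST}. Let $u=\Pi_\lambda f$ with $\|f\|=1$. Elliptic regularity gives $\|u\|_{H^j}\lesssim\lambda^j$ for $j\le2$. After a partition of unity and a linear change of variables, $u$ is supported in a small disc in $\R^2$ and
\[
\|\langle hD\rangle^2u\|\lesssim1,\qquad \|Pu\|\lesssim h,\qquad P=g^{jk}(z)\,hD_jhD_k-\rho(z).
\]
Here $g^{jk}$ and $\rho$ are Lipschitz on $\R^2$, and uniformly as close as we wish to $\delta^{jk}$ and $1$.

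Suppose that $b(z,\zeta)$ is compactly supported in $\zeta$, with bounded $\zeta$-derivatives. The kernel of $b(z,hD)$ then decays rapidly at scale $h$. By Schur's test,
\begin{equation}\label{eq:calc}
b(z,hD)\,F=(bF)(z,hD)+O(h)\quad\text{for Lipschitz functions }F(z).
\end{equation}
Write $1=\chi_0(\zeta)+\sum\chi_j(\zeta)$, where $\chi_0$ vanishes near the unit circle and the finitely many $\chi_j$ have small supports near it. By \eqref{eq:calc}, $\|P\chi_0(hD)u\|\lesssim h$. Comparing $P$ with $|hD|^2-1$ gives $\|\langle hD\rangle^2\chi_0(hD)u\|\lesssim h$. Hence $\chi_0(hD)u$ is bounded, and we may discard it.

Let $v=\chi_j(hD)u$. Rotate coordinates so that $z=(t,x)$, $\zeta=(\zeta_1,\xi)$, and $\chi_j$ is supported within $\frac18$ of $(1,0)$. For $|\xi|\le\frac12$, let $a(t,x,\xi)$ be the root $\zeta_1$ of the symbol $p$ of $P$ that is close to $\sqrt{1-\xi^2}$. Extend $a$ to be real and supported in $|\xi|\le\frac34$. All $\xi$-derivatives of $a$ are bounded and Lipschitz in $(t,x)$, and
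\begin{equation}\label{eq:curv}
\partial_\xi^2a\le-\tfrac12\quad\text{for }|\xi|\le\tfrac12 .
\end{equation}
Put $A=a(t,x,hD_x)$ and $\cL=D_t-h^{-1}A$. Applying \eqref{eq:calc} to $b=(\zeta_1-a)\chi_j/p$, we get $\|v\|+\|\cL v\|\lesssim1$. It remains to bound $v$ in $L^p(d\mu)$, and we may assume that $\mu$ is supported in $[0,1)^2$.

For an interval $I\subset[0,1]$ set
\[
\|w\|_I^2=\sup_{t\in I}\|w(t)\|^2+|I|\int_I\|\cL w(t)\|^2dt .
\]
Since $A-A^*=O(h)$, the energy inequality gives
\begin{equation}\label{eq:energy}
\|w\|_I^2\lesssim|I|^{-1}\int_I\|w(t)\|^2dt+|I|\int_I\|\cL w(t)\|^2dt .
\end{equation}
In particular $\sup_t\|v(t)\|\lesssim1$.

\subsection{Angular decomposition}
Let $\theta$ range over the dyadic numbers in $[h^{1/3},1]$, let $\theta_{\min}$ be the smallest of them, and put
\[
\ell=h/\theta\le\theta^2 .
\]
Fix a large constant $K$, depending only on the bounds for $a$. Take a real $\varphi\in C_c^\infty((-1,1))$ with $\sum_k\varphi(\xi-k)=1$, and set
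\[
\varphi_{\theta,k}(\xi)=\varphi(\xi/\theta-k),\qquad B_\theta(\xi,\xi')=\sum_{|k-k'|\le K}\varphi_{\theta,k}(\xi)\varphi_{\theta,k'}(\xi').
\]
Then $B_1=1$ for $|\xi|,|\xi'|\le\frac18$, and
\[
B_{2\theta}-B_\theta=\sum_{k,l,k',l'}\big(1_{|k-k'|\le K}-1_{|l-l'|\le K}\big)(\varphi_{2\theta,k}\varphi_{\theta,l})(\xi)\,(\varphi_{2\theta,k'}\varphi_{\theta,l'})(\xi').
\]
In a nonzero term we have $|2k-l|,|2k'-l'|<3$ and $K<|l-l'|\le3K$. For $\tau=(k,l)$ let $\varphi_\tau=\varphi_{2\theta,k}\varphi_{\theta,l}$ and $v_\tau=\varphi_\tau(hD_x)v$. Write $\tau\sim\tau'$ for the pairs that occur. Telescoping gives
\begin{equation}\label{eq:whitney}
|v|^2\lesssim\sum_\theta S_\theta,\qquad S_\theta=\sum_{\tau\sim\tau'}|v_\tau v_{\tau'}| ,
\end{equation}
provided that we add the terms $|v_k|^2$, with $v_k=\varphi_{\theta,k}(hD_x)v$, to $S_\theta$ when $\theta=\theta_{\min}$.

\begin{lemma}\label{lem:orth}
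If $|I|=\theta$, then $\sum_\tau\|v_\tau\|_I^2\lesssim1$. The same holds for the $v_k$.
\end{lemma}

\begin{proof}
We have $\cL v_\tau=\varphi_\tau\cL v-h^{-1}[A,\varphi_\tau]v$. By \eqref{eq:energy} it suffices to show that $\sum_\tau\|[A,\varphi_\tau]v(t)\|^2\lesssim\ell^2\|v(t)\|^2$. Expanding $a$ in a Fourier series in $\xi$, we may replace $A$ by a Lipschitz function $F(x)$. Then
\[
[F,\varphi_\tau]v(x)=\int e^{il(x-y)/\ell}\big(F(x)-F(y)\big)\,\ell^{-1}k_\tau\Big(\frac{x-y}\ell\Big)v(y)\,dy,
\]
where $k_\tau$ is one of finitely many Schwartz functions. Apply Parseval's identity in $l$ on intervals of length $2\pi\ell$, and sum over these intervals by Cauchy--Schwarz. This gives
\[
\sum_\tau|[F,\varphi_\tau]v(x)|^2\lesssim\ell\int\omega\Big(\frac{x-y}\ell\Big)|v(y)|^2dy .
\]
Now integrate in $x$.
\end{proof}

\subsection{Two bilinear estimates}
Fix $I$ with $|I|=\theta$, where $\theta\le1/K$.

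\begin{definition}
A \emph{$\theta$-wave} with center $\xi_0\in[-\frac14,\frac14]$ is a function $w$ on $I\times\R$ such that each $w(t)$ has $hD_x$-frequencies in $|\xi-\xi_0|\le2\theta$. It is \emph{strict} if the frequencies lie in $|\xi-\xi_0|\le\theta$. Two $\theta$-waves are \emph{transversal} if their centers satisfy $K\theta\le|\xi_0-\xi_0'|\le3K\theta$.
\end{definition}

The nonzero products in \eqref{eq:whitney} are products of transversal strict $\theta$-waves. Bernstein's inequality gives $|w|^2\lesssim\ell^{-1}\|w\|_I^2$ for any $\theta$-wave. Put
\[
m=(\ell/\theta)^\alpha\ \ \text{if }\alpha\le1,\qquad m=\theta^{-1}\ell^\alpha\ \ \text{if }\alpha\ge1 .
\]
Up to a constant, $m$ bounds the $\mu$-measure of a rectangle with sides $\ell$ and $\ell/\theta$. In the next two statements $w,w'$ are transversal strict $\theta$-waves, and the $L^q$ norms are taken over $I\times\R$.

\begin{proposition}\label{prop:A}
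We have
\begin{align}
\|ww'\|_{L^q(d\mu)}&\lesssim\ell^{-1}m^{1/q}\|w\|_I\|w'\|_I,&&q\ge2,\label{eq:A1}\\
\|ww'\|_{L^q(d\mu)}&\lesssim\ell^{-1}m^{1/2}\theta^{(2\alpha-1)(\frac1q-\frac12)}\|w\|_I\|w'\|_I,&&1\le q\le2,\ \alpha\ge1.\label{eq:A2}
\end{align}
If $\theta=\theta_{\min}$, then \eqref{eq:A1} also holds with $w'=w$, for every $q\ge1$.
\end{proposition}

\begin{proposition}\label{prop:B}
If $\alpha\le\frac12$ and $q\ge\frac32$, then
\[
\|ww'\|_{L^q(d\mu)}\lesssim\Lambda^3\ell^{-1}m^{1/q}\|w\|_I\|w'\|_I .
\]
\end{proposition}

\subsection{Propositions \ref{prop:A} and \ref{prop:B} imply Theorem \ref{thm:main}}
Let $q=p/2$. We sum over $\tau\sim\tau'$ by the triangle inequality and Lemma \ref{lem:orth}. We then sum the $q$-th powers over the $\theta^{-1}$ intervals $I$.

Suppose that $\alpha\le1$. We obtain
\begin{equation}\label{eq:small}
\|S_\theta\|_{L^q(d\mu)}\lesssim\min\big\{\theta h^{-1},\ h^{\frac\alpha q-1}\theta^{1-\frac{1+2\alpha}q}\big\}
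\end{equation}
for $q\ge2$. If $\alpha\le\frac12$, the same bound holds for $q\ge\frac32$ with an extra factor $\Lambda^3$. When $p\ge p_\alpha$, one of these cases applies and $q\ge1+2\alpha$. Summing the second bound over $\theta$ gives \eqref{eq:main}. The case $p<p_\alpha$ follows by H\"older's inequality.

If $\alpha>\frac12$ and $p>p_\alpha$, the sum is geometric and there is no logarithm. If $\alpha>\frac12$ and $p<p_\alpha$, we may assume that $2\le q<1+2\alpha$. The sum of \eqref{eq:small} is then dominated by the term $\theta\approx h^{\alpha/(1+2\alpha)}$, which equals $\lambda^{2\delta(\alpha,p)}$ up to a constant.

Suppose that $\alpha>1$. Then
\[
\|S_\theta\|_{L^q(d\mu)}\lesssim\begin{cases}h^{\frac\alpha q-1}\theta^{1-\frac{\alpha+2}q},&q\ge2,\\[2pt] h^{\frac\alpha2-1}\theta^{1-\frac{3\alpha}2+\frac{2\alpha-2}q},&1\le q\le2 .\end{cases}
\]
The power of $\theta$ is positive for $p>p_\alpha$ and zero for $p=p_\alpha$. It is negative for $p<p_\alpha$, except in the trivial case $\alpha=p=2$. The largest term is $O(\lambda^{2\delta(\alpha,p)})$ in each case. This proves Theorem \ref{thm:main}. \qed

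\section{Proof of Proposition \ref{prop:A}}\label{sec:A}

\subsection{Energy flux}
Let $w$ be a $\theta$-wave, and put $b(t,x)=\partial_\xi a(t,x,\xi_0)$. Fix a real $\beta\in C_c^\infty((-3,3))$ equal to $1$ on $[-2,2]$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
Aw=a(t,x,\xi_0)w+b\,(hD_x-\xi_0)w+\cR w,
\end{equation}
where the symbol of $\cR$ is the remainder multiplied by $\beta((\xi-\xi_0)/\theta)$. The kernel of $\cR$ is
\[
\theta^2\ell^{-1}e^{i\xi_0(x-y)/h}\,k\Big(t,x,\frac{x-y}\ell\Big),\qquad |k|+|\partial_xk|\lesssim_N\Big\langle\frac{x-y}{\ell}\Big\rangle^{-N}.
\]
Since the symbol is real, $k(t,x,-s)=\overline{k(t,x,s)}$. We call a weight $\Omega$ \emph{temperate} if $\Omega(x)\lesssim\langle(x-y)/\ell\rangle^2\Omega(y)$.

\begin{lemma}\label{lem:flux}
Let $\psi(t,x)$ be real, with $|\psi|\le\Omega_0$ and $|\partial_x\psi|\le\Omega_1$ for temperate weights $\Omega_0,\Omega_1$. Then
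\[
\Big|\frac d{dt}\int\psi|w|^2-\int(\partial_t\psi-b\,\partial_x\psi)|w|^2\Big|\lesssim\theta\int\Omega_1|w|^2+\int\Omega_0\big(|w|^2+|w||\cL w|\big).
\]
The constant does not depend on $K$.
\end{lemma}

\begin{proof}
Use $\partial_tw=ih^{-1}Aw+i\cL w$ and \eqref{eq:taylor}. The real multiplication operators do not contribute. The term $b\,\partial_xw$ contributes $-\int\partial_x(b\psi)|w|^2$. The remainder contributes $h^{-1}\langle i(\psi\cR-\cR^*\psi)w,w\rangle$. With $s=(x-y)/\ell$, the kernel of $h^{-1}(\psi\cR-\cR^*\psi)$ has modulus
\[
\theta^2h^{-1}\ell^{-1}\big|\psi(x)k(t,x,s)-\psi(y)k(t,y,s)\big|\lesssim\theta\,(\Omega_0+\Omega_1)(x)\,\ell^{-1}\langle s\rangle^{-N}.
\]
Schur's test completes the proof.
\end{proof}

\subsection{Tubes, cells and local energies}
Let $t_I$ be the left endpoint of $I$. For each $x_T\in\theta^2\Z$ put $c_T=-b(t_I,x_T)$, and define the tube
\[
T=\{(t,x):t\in I,\ |x-x_T-c_T(t-t_I)|\le\theta^2\}.
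\]
Since $b$ is Lipschitz and $\theta$ is small, the tubes cover $I\times\R$ with bounded overlap.

Let $r_0\le1$ be the dyadic number with $\ell\le r_0\theta^2<2\ell$. For dyadic $r\in[r_0,1]$, cut each tube into $r^{-2}$ congruent parallelograms of duration $r\theta$ and width $2r\theta^2$. We call them \emph{cells}, and denote the collection by $\cQ_r$. The cells in a given tube form a tree. We have
\begin{equation}\label{eq:mass}
\mu(Q)\lesssim m\quad(Q\in\cQ_{r_0}),\qquad\qquad\mu(T)\lesssim\theta^{2\alpha-1}\quad(\alpha\ge1).
\end{equation}

Let $I_Q$ be the time interval of $Q$, and let $x_Q(t)$ be its central line. Then
\begin{equation}\label{eq:speed}
|x_Q'(t)+b(t,x)|\lesssim\theta+|x-x_Q(t)|.
\end{equation}
The same holds for the function $b'$ attached to a transversal wave $w'$, and we use the same cells for both waves. With $\omega_Q=\omega((x-x_Q(t))/(r\theta^2))$, define
\[
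e_Q(t)=\int\omega_Q|w|^2dx,\qquad s_Q=r\theta\int_{I_Q}\!\int\omega_Q|\cL w|^2dx\,dt,\qquad E(Q)=\sup_{I_Q}e_Q+s_Q .
\]
Primes denote the same quantities for $w'$. Clearly $E(Q)\lesssim\|w\|_I^2$. By frequency localization,
\begin{equation}\label{eq:const}
|w|^2\lesssim\ell^{-1}E(Q)\quad\text{on }Q\in\cQ_{r_0}.
\end{equation}

\begin{lemma}\label{lem:kakeya}
For transversal $\theta$-waves and $r_0\le r\le1$,
\[
\sum_{Q\in\cQ_r}E(Q)\lesssim r^{-1}\|w\|_I^2,\qquad\sum_{Q\in\cQ_r}E(Q)E'(Q)\lesssim\|w\|_I^2\|w'\|_I^2 .
\]
The first bound holds for any $\theta$-wave.
\end{lemma}

\begin{proof}
Lemma \ref{lem:flux} with $\psi=\omega_Q$, together with \eqref{eq:speed}, gives
\[
\Big|\frac{d}{dt}e_Q\Big|\lesssim(r\theta)^{-1}e_Q+r\theta\int\omega_Q|\cL w|^2dx .
\]
Hence $E(Q)\lesssim\inf_{I_Q}e_Q+s_Q$. Put $L=r\theta^2$. For cells with a common time interval,
\[
\sum_Q\omega_Q\lesssim1,\qquad\sum_Q\omega_Q(t,x)\,\omega_Q(t,x')\lesssim\omega\Big(\frac{x-x'}L\Big).
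\]
The first inequality gives $\sum_Qs_Q\lesssim\|w\|_I^2$, and also the first assertion of the lemma. The second reduces the other assertion to
\begin{equation}\label{eq:mor}
\int_IG\,dt\lesssim\|w\|_I^2\|w'\|_I^2,\qquad G=\frac\theta L\iint\omega\Big(\frac{x-x'}L\Big)|w(x)|^2|w'(x')|^2dx\,dx' .
\end{equation}

Consider the interaction functional
\[
J(t)=\iint\arctan\Big(\frac{x-x'}L\Big)|w(t,x)|^2|w'(t,x')|^2dx\,dx' .
\]
Applying Lemma \ref{lem:flux} in each variable, we find
\[
\frac{dJ}{dt}=\frac1L\iint\big(b'(t,x')-b(t,x)\big)\,\omega\Big(\frac{x-x'}L\Big)|w|^2|w'|^2+O(G)+\mathcal E,
\]
where $\int_I|\mathcal E|\lesssim\|w\|_I^2\|w'\|_I^2$. Since $|s|\omega(s)\le1$, replacing $b'(t,x')$ by $b'(t,x)$ produces another error of the type $\mathcal E$. By \eqref{eq:curv}, $b'(t,x)-b(t,x)$ has a fixed sign and modulus at least $K\theta/2$. For large $K$ the main term thus absorbs $O(G)$. Integrating over $I$ proves \eqref{eq:mor}.
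\end{proof}

\begin{lemma}\label{lem:cut}
Let $w$ be a strict $\theta$-wave and $Q\in\cQ_r$. There is a $\theta$-wave $w_Q$ with the same center such that $|w|\le|w_Q|$ on $Q$ and $\|w_Q\|_{I_Q}^2\lesssim E(Q)$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[-1,1]$ and $\widehat\chi$ supported in $[-1,1]$. Put $\chi_Q=\chi((x-x_Q(t))/(r\theta^2))$ and $w_Q=\chi_Qw$. This is a $\theta$-wave because $r\theta^2\ge\ell$. By \eqref{eq:taylor},
\[
\cL w_Q=\chi_Q\cL w+(D_t\chi_Q-bD_x\chi_Q)w-h^{-1}[\cR,\chi_Q]w .
\]
By \eqref{eq:speed} and Schur's test, the last two terms have norm $O((r\theta)^{-1}e_Q^{1/2})$.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{eq:mass}, \eqref{eq:const} and Lemma \ref{lem:kakeya},
\[
\int|ww'|^2d\mu\lesssim\ell^{-2}m\sum_{Q\in\cQ_{r_0}}E(Q)E'(Q)\lesssim\ell^{-2}m\,\|w\|_I^2\|w'\|_I^2 .
\]
Together with Bernstein's inequality, this is \eqref{eq:A1}. Strictness was not used, so we may apply the result to $w_T$ and $w_T'$. For $1\le q\le2$, H\"older's inequality then gives
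\[
\|ww'\|_{L^q(T;\,d\mu)}\lesssim\mu(T)^{\frac1q-\frac12}\ell^{-1}m^{1/2}\big(E(T)E'(T)\big)^{1/2}.
\]
Summing over $T$ by Cauchy--Schwarz and Lemma \ref{lem:kakeya} gives \eqref{eq:A2}. Finally, if $\theta=\theta_{\min}$ then $r_0\approx1$, so
\[
\|w^2\|_{L^q(d\mu)}\lesssim\ell^{-1}m^{1/q}\sum_{Q\in\cQ_{r_0}}E(Q)\lesssim\ell^{-1}m^{1/q}\|w\|_I^2 .\qquad\qed
\]

\section{Proof of Proposition \ref{prop:B}}\label{sec:B}

\subsection{The coupling between two focal points}
Let $\tilde A=\frac12(A+A^*)=A+O(h)$, and let $U(t,s)$ be the unitary propagator of $D_t-h^{-1}\tilde A$. Write $\Xi=hD_x$, and let $X$ be multiplication by the space variable. Let $\xi_0$ be the center of $w$ or of $w'$, and put
\[
g_x=\ell^{1/2}\beta\big((\Xi-\xi_0)/\theta\big)\delta_x .
\]
Thus $\|g_x\|\approx1$, and a $\theta$-wave with center $\xi_0$ satisfies $\ell^{1/2}w(t,x)=\langle w(t),g_x\rangle$. For points $z=(s,x)$ and $z'=(t,x')$ of a tube $T$, set
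\[
d(z,z')=\theta|t-s|+|x'-x-c_T(t-s)| .
\]

\begin{lemma}\label{lem:kernel}
For $z,z'\in T$,
\[
|\langle U(t,s)g_x,g_{x'}\rangle|\lesssim\Lambda\,\frac{|t-s|}\theta+\Big(1+\frac{d(z,z')}\ell\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta=t-s\ge0$. Write $U=U(t,s)$ and $\mathfrak b(\xi)=\partial_\xi a(s,x,\xi)$. The kernel bounds give
\[
ih^{-1}[X,\tilde A]=-(\partial_\xi a)(t,X,\Xi)+O(h),\qquad[\mathfrak b(\Xi),\tilde A]=O(h).
\]
Hence, for $s\le t'\le t$,
\[
\|(X-x)U(t',s)G\|\le\|(X-x)G\|+C\delta\|G\|,\qquad[\mathfrak b(\Xi),U(t',s)]=O(\delta).
\]
Since $\partial_\xi a$ is Lipschitz, we also have
\[
\big\|\big((\partial_\xi a)(t',X,\Xi)-\mathfrak b(\Xi)\big)G\big\|\lesssim(\delta+h)\|G\|+\|(X-x)G\| .
\]
Now integrate the derivative of $U(s,t')XU(t',s)G$ from $s$ to $t$. With $\Phi(\xi)=x-x'-\delta\mathfrak b(\xi)$, the result is
\begin{equation}\label{eq:heis}
(X-x')UG=U\Phi(\Xi)G+\mathrm{Err}_1=\Phi(\Xi)UG+\mathrm{Err}_2,
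\end{equation}
where both errors have norm $O\big((\delta^2+h)\|G\|+\|(X-x)G\|\big)$.

Let $\psi,\psi'$ be bump functions at scales $\phi,\phi'\lesssim\theta$, supported in $|\xi-\xi_0|\le3\theta$. Put $G=\ell^{1/2}\psi(\Xi)\delta_x$ and $G'=\ell^{1/2}\psi'(\Xi)\delta_{x'}$. Then
\[
\|G\|\lesssim(\phi/\theta)^{1/2},\qquad\|(X-x)G\|\lesssim(h/\phi)(\phi/\theta)^{1/2},
\]
and similarly for $G'$. Suppose that $\phi\ge\phi'$, and that $|\Phi|\gtrsim N\gtrsim\delta\phi$ on the support of $\psi$. Then $N\psi/\Phi$ is again a bump function at scale $\phi$. Apply the first identity in \eqref{eq:heis} to $\Phi(\Xi)^{-1}G$, and move $X-x'$ onto $G'$. We get
\begin{equation}\label{eq:pair}
|\langle UG,G'\rangle|\lesssim N^{-1}\Big(\delta^2+\frac h{\phi'}\Big)\frac{(\phi\phi')^{1/2}}\theta .
\end{equation}
By the second identity in \eqref{eq:heis}, the same holds with the roles of $\psi$ and $\psi'$ exchanged.

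Let $N_0=|x'-x-c_T\delta|$. For $|\xi-\xi_0|\le3\theta$ we have $|\Phi|=N_0+O(\theta\delta)$. If $N_0\ge C\theta\delta$ with $C$ large, we use \eqref{eq:pair} with $\phi=\phi'=\theta$. This gives the bound $\delta/\theta+\ell/N_0$, which suffices together with the trivial bound $O(1)$.

Otherwise $d(z,z')\approx\theta\delta$, and we may assume that $\theta\delta>\ell$. Let $\xi_*$ minimize $|\Phi|$ on $|\xi-\xi_0|\le3\theta$. By \eqref{eq:curv}, $|\Phi(\xi)|\gtrsim\delta|\xi-\xi_*|$ on this interval. Put $\phi_j=2^j(h/\delta)^{1/2}$. Split $\beta((\xi-\xi_0)/\theta)$ into a bump at scale $\phi_0$ around $\xi_*$ and $O(\Lambda)$ bumps on $|\xi-\xi_*|\approx\phi_j$, $j\ge1$. The two central pieces pair to $O(\phi_0/\theta)$. By \eqref{eq:pair}, the other pairs contribute at most a constant times
\[
\frac1\theta\sum_{j\ge k}\Big(\delta\,(\phi_k/\phi_j)^{1/2}+\frac h{\delta(\phi_j\phi_k)^{1/2}}\Big)\lesssim\frac{\Lambda\delta+\phi_0}\theta .
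\]
Since $\phi_0/\theta=(\ell/\theta\delta)^{1/2}$, the lemma follows.
\end{proof}

\subsection{Large values on a cell}
From now on $\alpha\le\frac12$ and $\nu=\mu/m$.

\begin{lemma}\label{lem:large}
If $w$ is a strict $\theta$-wave, $Q\in\cQ_r$ and $Y\subset Q$ is a Borel set, then
\[
\int_Y\ell|w|^2d\nu\lesssim\Lambda\big(1+r\nu(Y)\big)E(Q).
\]
\end{lemma}

\begin{proof}
The set $\{z':d(z,z')\le2^j\ell\}$ has diameter $O(2^j\ell/\theta)$. Its $\nu$-measure is therefore $O(2^{j\alpha})=O(2^{j/2})$. Lemma \ref{lem:kernel} then bounds the integral of the kernel over $Y$ by $C\Lambda(1+r\nu(Y))$. By Schur's test and $TT^*$, for each $s\in I_Q$,
\[
\int_Y|\langle U(t,s)G,g_x\rangle|^2d\nu(t,x)\lesssim\Lambda\big(1+r\nu(Y)\big)\|G\|^2 .
\]
The function $w_Q$ of Lemma \ref{lem:cut} satisfies
\[
\sup_{I_Q}\|w_Q\|+\int_{I_Q}\|(D_t-h^{-1}\tilde A)w_Q\|\,dt\lesssim E(Q)^{1/2}.
\]
Duhamel's formula and Minkowski's inequality finish the proof.
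\end{proof}

\subsection{The stopping time argument}
Normalize $\|w\|_I=\|w'\|_I=1$, and put $\bar E=(EE')^{1/2}$. By Lemma \ref{lem:kakeya},
\begin{equation}\label{eq:two}
\sum_{Q\in\cQ_r}\bar E(Q)\lesssim r^{-1},\qquad\sum_{Q\in\cQ_r}\bar E(Q)^2\lesssim1 .
\end{equation}
For dyadic $\eta_1,\eta_2\lesssim1$, let $Y$ be the set where $\ell|w|^2\approx\eta_1$ and $\ell|w'|^2\approx\eta_2$. Put $\eta=(\eta_1\eta_2)^{1/2}$. We claim that
\begin{equation}\label{eq:level}
\nu(Y)\lesssim\Lambda^2\eta^{-3/2}.
\end{equation}
Applying Lemma \ref{lem:large} to both waves and taking the geometric mean gives
\begin{equation}\label{eq:gm}
\eta\,\nu(Y\cap Q)\lesssim\Lambda\big(1+r\nu(Y\cap Q)\big)\bar E(Q),\qquad Q\in\cQ_r .
\end{equation}

Choose a dyadic $r_*\le1$ with $r_*=r_0$ if $\eta^{1/2}\le r_0$, and $r_*\approx\eta^{1/2}$, $r_*\ge r_0$, otherwise. Call a cell $Q\in\cQ_r$ with $r\le r_*$ \emph{light} if $r\nu(Y\cap Q)\le C_0$. By \eqref{eq:mass}, we may fix $C_0$ so that every cell in $\cQ_{r_0}$ is light. Then $Y$ is covered by the maximal light cells.

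By \eqref{eq:gm} and \eqref{eq:two}, the light cells in $\cQ_{r_*}$ carry a mass $O(\Lambda\eta^{-1}r_*^{-1})=O(\Lambda\eta^{-3/2})$ of $Y$.

Now let $Q\in\cQ_r$ be a maximal light cell with $r<r_*$. Its parent $Q^+$ is not light, so \eqref{eq:gm} gives $\bar E(Q^+)\gtrsim\eta/(\Lambda r)$. By \eqref{eq:two} there are $O(\Lambda^2r^2\eta^{-2})$ such parents. Each light child carries a mass $O(1/r)$, so this generation carries $O(\Lambda^2r\eta^{-2})$. Such cells exist only for $r\lesssim\eta^{1/2}$, and summing over $r$ proves \eqref{eq:level}.

The set where $\ell|w|^2$ or $\ell|w'|^2$ is below $h^{10}$ is negligible, because $\nu$ has total mass $O(h^{-1})$. Summing \eqref{eq:level} over the remaining $O(\Lambda^2)$ pairs $(\eta_1,\eta_2)$ gives
\[
\int(\ell|ww'|)^{3/2}d\nu\lesssim\Lambda^4 .
\]
Since $\ell|ww'|\lesssim1$, Proposition \ref{prop:B} follows. \qed

\section{Sharpness of the main results}\label{sec:sharp}

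\subsection{Reduction to quasimodes}
We use conformal metrics $(1+V)|dz|^2$. Constants may now depend on $\alpha$ and $\eps$, except for those in exponents.

\begin{proposition}\label{prop:ex}
Fix $\alpha$, one of the two ranges $2\le p\le p_\alpha$ and $p\ge p_\alpha$, and a small $\eps>0$. For all large $\lambda$ there are smooth functions $V,u$ and a measure $\mu$, compactly supported in $(0,1)^2$, such that
\[
\|\nabla V\|_\infty\lesssim\lambda^{-\eps},\qquad\|u\|+\lambda^{-1}\|(\Delta+\lambda^2(1+V))u\|\lesssim1,\qquad\mu(B(z,r))\lesssim r^\alpha,
\]
and $\|u\|_{L^p(d\mu)}\gtrsim\lambda^{\delta(\alpha,p)-C\eps}$ for all $p$ in the given range.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take disjoint squares of side $r_j=2^{-j-2}$ in the torus, and let $\eps_j\to0$. Rescale an example with parameters $(\eps_j,\lambda_j)$ into the $j$-th square, alternating between the two ranges of $p$. If $\lambda_j$ increases fast enough, the rescaled functions $V$ add up to a Lipschitz function of small norm. The rescaled measures, multiplied by suitable factors $\lambda_j^{-o(1)}$, add up to an $\alpha$-dimensional measure $\mu$. For each $p$ we obtain a sequence of frequencies $\lambda\to\infty$ and functions $u$ with
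\begin{equation}\label{eq:qm}
\|u\|+\lambda^{-1}\|(\Delta_g+\lambda^2)u\|\le1,\qquad\|u\|_{L^p(d\mu)}\ge\lambda^{\delta(\alpha,p)-o(1)}.
\end{equation}
The first inequality gives $\|\Pi_ku\|\lesssim c_k\lambda/(\lambda+|k^2-\lambda^2|)$ for integers $k\ge0$, with $\sum c_k^2\le1$. If $\|\Pi_k\|_{L^2\to L^p(d\mu)}\lesssim\langle k\rangle^{\delta'}$ with $|\delta'|<\frac12$, then Cauchy--Schwarz gives $\|u\|_{L^p(d\mu)}\lesssim\lambda^{\delta'}$. Hence $\delta'\ge\delta(\alpha,p)$. The opposite inequality is Theorem \ref{thm:main}.
\end{proof}

For $p\ge p_\alpha$, Proposition \ref{prop:ex} is classical. Take $V=0$ and let $u$ be a cutoff of $\lambda^{1/2}J_0(\lambda|z-z_0|)$. Let $\mu$ be $\lambda^{2-\alpha}$ times Lebesgue measure on $B(z_0,1/\lambda)$. It remains to treat $p\le p_\alpha$.

\subsection{Guided beams}
We use Gaussian beams \cite{Ra} held in thin waveguides, in the spirit of \cite{SS1}. Put
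\[
\sigma_0=\lambda^{-2/3+2\eps},\qquad H=\lambda^\eps\sigma_0,\qquad R=\lambda\sigma_0^2=\lambda^{-1/3+4\eps}.
\]
Let $\gamma$ be a curve with Fermi coordinates $(s,y)$ and curvature $\kappa(s)$. Let $\sigma(s)\approx\sigma_0$ and $\upsilon(s)$ be real functions. Assume that $\lambda^\eps\kappa$, $\sigma/\sigma_0$ and $\lambda R\upsilon$ have $k$-th derivatives $O(R^{-k})$ for all $k\ge0$. Define $q$ and $\vartheta$ by
\[
q=\frac{\sigma''}\sigma-\frac1{\lambda^2\sigma^4},\qquad\vartheta'=\frac{\lambda\upsilon}2-\frac1{2\lambda\sigma^2}.
\]
Take $\chi,\chi_1\in C_c^\infty((-1,1))$, with $\chi=1$ near $0$ and $\chi_1=1$ near the support of $\chi$. Set
\begin{gather*}
u_\gamma=\sigma^{-1/2}\exp\Big(i\lambda s+i\vartheta-\frac{y^2}{2\sigma^2}+\frac{i\lambda\sigma'y^2}{2\sigma}\Big)\chi(y/H),\\
W_\gamma=\big(\kappa y^2+\tfrac13qy^3+\upsilon y\big)\chi_1(y/H),\qquad V_\gamma=\partial_yW_\gamma .
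\end{gather*}
These functions are supported in the strip $\Sigma_\gamma=\{|y|\le H\}$.

\begin{lemma}\label{lem:beam}
We have $|\partial_s^k\partial_y^lW_\gamma|\lesssim\lambda^{-\eps}H^{2-l}R^{-k}$, and
\[
|(\Delta+\lambda^2(1+V_\gamma))u_\gamma|\lesssim\lambda^{2/3+C\eps}\sigma_0^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $qH$ and $\upsilon/H$ are $O(\lambda^{-\eps})$. For the second, write $u_\gamma=e^{i\lambda s}F\chi(y/H)$. A direct computation shows that
\[
2i\lambda\partial_sF+\partial_y^2F+\lambda^2(qy^2+\upsilon)F=0 .
\]
With $\mathcal J=1-\kappa y$ we have $\Delta=\mathcal J^{-1}\partial_s\mathcal J^{-1}\partial_s+\mathcal J^{-1}\partial_y\mathcal J\partial_y$. The term $2\kappa y$ in $V_\gamma$ cancels the linear part of $1-\mathcal J^{-2}$. The remaining terms are bounded by $\lambda^{C\eps}\sigma_0^{-1/2}$ times one of $\lambda^2H^2$, $\lambda H/R$, $R^{-2}$ and $\sigma_0^{-1}$. Derivatives of $\chi$ contribute $O(e^{-c\lambda^{2\eps}})$.
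\end{proof}

In all the examples below we finally multiply $u$ by a fixed cutoff equal to $1$ on $[\frac14,\frac34]^2$, and $V$ by a larger one. This adds an admissible error, since $\|\nabla u\|\lesssim\lambda$ in each case.

\subsection{The case $1\le\alpha\le2$}
Let $\gamma$ be a straight line through the center of the square, with $\sigma=\sigma_0$ and $\upsilon=0$. Take $u=u_\gamma$ and $V=V_\gamma$. Let $\mu$ be $\sigma_0^{\alpha-2}$ times Lebesgue measure on the part of $\{|y|\le\sigma_0\}$ in $[\frac14,\frac34]^2$. Then $\mu$ is $\alpha$-dimensional, and
\[
\|u\|_{L^p(d\mu)}\gtrsim\sigma_0^{-\frac12+\frac{\alpha-1}p}\ge\lambda^{\delta(\alpha,p)-C\eps}.
\]

On the disc, the normalized whispering gallery modes have size $\approx\lambda^{1/3}$ on an annulus of width $\approx\lambda^{-2/3}$, for either boundary condition \cite{Gr}. The same choice of measure, summed over a sparse sequence of $\lambda$, shows that $\delta(\alpha,p)$ is sharp there for $\alpha\ge1$ and $p\le p_\alpha$. The example for $p\ge p_\alpha$ can be placed inside the disc. This completes the proof of Corollary \ref{cor:bdry}.

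\subsection{The case $\frac14\le\alpha<1$}\label{sec:chain}
Repeated focusing in Lipschitz metrics already appears in \cite{ST}. We produce it with a potential of sparse support, so that many copies can later be superposed.

Let $n$ be a large integer and $d=1/n$, with $d\ge\lambda^\eps R$. Fix a smooth odd function $\Gamma$ with $\Gamma(s+1)=-\Gamma(s)$, $\Gamma(s)=s$ for $|s|\le\frac14$, and $\Gamma>0$ on $(0,1)$. Consider curves
\begin{equation}\label{eq:curves}
x=x_0+jd\,t+A\,d\,\Gamma(t/d),\qquad A\in\mathsf D(\Z+\omega_j)\cap[0,\lambda^{-\eps}d].
\end{equation}
Here $0\le j<n$ is an integer, $\omega_j\in[0,1]$, and $\mathsf D=C_1H/R$ with $C_1$ large. For given $x_0$ and $j$ there are $k\approx\lambda^{1/3}d$ such curves. They all meet at the points with $t\in d\Z$, which we call \emph{nodes}, and they are straight near the nodes. Their curvature is $O(\lambda^{-\eps})$.

On each curve choose $\sigma$ and $\upsilon$ as follows. Within distance $R$ of a node $s_*$, take
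\[
\sigma=\sigma_0\big(1+(s-s_*)^2/R^2\big)^{1/2},
\]
so that $q=0$ there. At distance more than $2R$ from the nodes, take $\sigma=2\sigma_0$. Let $\upsilon$ be supported in the middle thirds of the arcs between nodes. Choose it of size $O(1/(\lambda d))$ so that $\lambda s+\vartheta\in2\pi\Z$ at every node.

Then $W_\gamma$ vanishes unless $\dist(t,d\Z)\ge R/2$. Two curves with the same $x_0$ and $j$ are separated by at least $c\,\mathsf D\dist(t,d\Z)$. For large $C_1$ it follows that
\begin{equation}\label{eq:disj}
\Sigma_\gamma\cap\operatorname{supp}W_{\gamma'}=\emptyset\quad\text{for distinct such curves.}
\end{equation}
It also follows that the point $(t,x)$ lies in at most
\begin{equation}\label{eq:mult}
\mathfrak m(t)=C\Big(1+\min\Big\{\lambda,\frac R{\dist(t,d\Z)}\Big\}\Big)
\end{equation}
of the strips. Note that $\int_0^1\mathfrak m\,dt\lesssim1$. Hence, for $B$ curves obeying \eqref{eq:mult}, Cauchy--Schwarz gives
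\begin{equation}\label{eq:L2}
\Big\|\sum_\gamma\sigma_0^{-1/2}1_{\Sigma_\gamma}\Big\|_{L^2([0,1]^2)}^2\lesssim\lambda^\eps B .
\end{equation}

Now take $n\approx\lambda^{\alpha/(1+2\alpha)}$, $j=0$ and $x_0=\frac12$. Put
\[
V=\sum_\gamma V_\gamma,\qquad u=\lambda^{-\eps}k^{-1/2}\sum_\gamma u_\gamma .
\]
By \eqref{eq:disj}, $V=V_\gamma$ on $\Sigma_\gamma$. Lemma \ref{lem:beam} and \eqref{eq:L2} give the required bounds for $V$ and $u$.

Consider the segment of the line $x=\frac12$ of length $c/(\lambda d^2)\approx d^{1/\alpha}$ centered at a node $t_*$. On it we have $|y|\ll\sigma_0$ and $|s-s_*|\ll R$ for every $\gamma$. Moreover $\lambda(s-s_*)=\lambda(t-t_*)+O(c)$. So for small $c$ the $k$ beams add coherently there, and
\[
|u|^2\gtrsim\lambda^{-2\eps}k/\sigma_0\approx\lambda^{1-4\eps}d .
\]
Let $\mu$ be normalized length on the union of these segments with $t_*\in[\frac13,\frac23]$. Each segment has mass $\approx d$, so $\mu$ is $\alpha$-dimensional. Thus
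\[
\|u\|_{L^p(d\mu)}\gtrsim\lambda^{\frac12-\frac\alpha{4\alpha+2}-2\eps}.
\]

\subsection{The case $0<\alpha<\frac14$}
Take $n\approx\lambda^{\alpha/3}$, so that $n^3\lesssim\lambda^{1/4}$. We use all the curves \eqref{eq:curves} that meet the unit square, with $x_0\in d^2\Z$ and $0\le j<n$. Their number is $B\approx kn^3$. The nodes form the lattice $d\Z\times d^2\Z$, and $\approx kn$ curves pass through each node. Property \eqref{eq:disj} holds for any two curves with the same $j$.

\medskip\noindent\textbf{Bounded overlap.} We first choose the $\omega_j$ so that \eqref{eq:mult} still holds. Suppose that $\dist(t,d\Z)\le cd^2$. Then only curves through one node can come near $(t,x)$. Their slopes are $\mathsf D$-separated, so \eqref{eq:mult} holds for such points.

For the other points, choose the $\omega_j$ independently and uniformly. A fixed point lies within $2H$ of a curve of index $j$ with probability $O(H/(\mathsf Dd^2))=O(Rn^2)$. It does so for $50$ different indices with probability $O((Rn^3)^{50})=O(\lambda^{-5/2})$. A union bound over an $H$-net, which has $O(\lambda^2)$ points, gives a choice for which this never happens. Strips with the same $j$ are disjoint in this region, so \eqref{eq:mult} follows.

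In particular the supports of the $V_\gamma$ have bounded overlap. Hence $V=\sum_\gamma V_\gamma$ satisfies $|V|\lesssim H$ and $|\nabla V|\lesssim\lambda^{-\eps}$.

\medskip\noindent\textbf{Crossings.} Let $\gamma,\gamma'$ have indices $j\ne j'$, and put $\phi=|j-j'|d\ge d$. The slopes of the two curves differ by $\approx\phi$ everywhere. On $\Sigma_\gamma\cap\Sigma_{\gamma'}$ the function $Z=\nabla s_\gamma\cdot\nabla y_{\gamma'}$ therefore satisfies
\[
|Z|\approx\phi,\qquad|\nabla Z|\lesssim1,\qquad|\nabla^2Z|\lesssim d^{-1}.
\]
We cancel the term $\lambda^2V_{\gamma'}u_\gamma$ by the corrector
\[
u_{\gamma\gamma'}=F_{\gamma\gamma'}u_\gamma,\qquad F_{\gamma\gamma'}=\frac{i\lambda W_{\gamma'}}{2Z}.
\]
By Lemma \ref{lem:beam}, $|\nabla^lF_{\gamma\gamma'}|\lesssim\lambda H^{2-l}/\phi$ for $l\le2$. In particular $|F_{\gamma\gamma'}|\le1$. Since $\partial_yW_{\gamma'}=V_{\gamma'}$,
\[
2i\lambda\nabla s_\gamma\cdot\nabla F_{\gamma\gamma'}=-\lambda^2V_{\gamma'}+O\Big(\frac{\lambda^2H^2}{R\phi}+\frac{\lambda^2H^2}{\phi^2}\Big).
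\]
Also $\nabla u_\gamma=i\lambda u_\gamma\nabla s_\gamma+O(\lambda^{C\eps}H^{-1}\sigma_0^{-1/2})$, and $\lambda^2|V-V_\gamma||F_{\gamma\gamma'}|\lesssim\lambda^3H^3/\phi$. Combining these bounds,
\begin{equation}\label{eq:cross}
\big|(\Delta+\lambda^2(1+V))u_{\gamma\gamma'}+\lambda^2V_{\gamma'}u_\gamma\big|\lesssim\lambda^{1+C\eps}\phi^{-1}\sigma_0^{-1/2}.
\end{equation}

The left side of \eqref{eq:cross} is supported in $\Sigma_\gamma\cap\operatorname{supp}W_{\gamma'}$. These sets have area $O(H^2/\phi)$, and they have bounded overlap by \eqref{eq:mult}. For $0\le t\le1$, a given $\Sigma_\gamma$ meets $O(k\phi n^2)$ strips of index $j'$. The sum of the errors \eqref{eq:cross} thus has squared $L^2$ norm at most a constant times
\[
\lambda^{2+C\eps}B\,\frac{H^2kn^2}{\sigma_0}\sum_{i\ge1}\frac{n^2}{i^2}\lesssim\lambda^{2+C\eps}B\,n^3\lambda^{-1/3}\lesssim\lambda^2B .
\]
By this bound, Lemma \ref{lem:beam} and \eqref{eq:L2}, the function
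\[
u=\lambda^{-\eps}B^{-1/2}\sum_\gamma\Big(u_\gamma+\sum_{\gamma':\,j'\ne j}u_{\gamma\gamma'}\Big)
\]
is an admissible quasimode.

\medskip\noindent\textbf{The measure.} The correctors vanish near the nodes. Within distance $c/\lambda$ of a node, the $\approx kn$ beams through it add coherently, and no other beam is present. Therefore
\[
|u|^2\gtrsim\lambda^{-2\eps}\frac{(kn)^2}{B\sigma_0}\approx\lambda^{1-4\eps}n^{-2}.
\]
Let $\mu$ be normalized area on the union of these discs, over the $\approx n^3\approx\lambda^\alpha$ nodes in $[\frac13,\frac23]^2$. For $1/\lambda\le r\le1$,
\[
\mu(B(z,r))\lesssim n^{-3}(1+rn)(1+rn^2)\lesssim\lambda^{-\alpha}+r\lesssim r^\alpha .
\]
For $r\le1/\lambda$ we have $\mu(B(z,r))\lesssim\lambda^{-\alpha}(\lambda r)^2\le r^\alpha$. So $\mu$ is $\alpha$-dimensional, and
\[
\|u\|_{L^p(d\mu)}\gtrsim\lambda^{\frac12-\frac\alpha3-2\eps}.
\]
This completes the proof of Proposition \ref{prop:ex}. \qed

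\end{document}
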